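\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1.}}

\title{The rank of Wasserstein spaces over Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study isometric embeddings of Euclidean spaces into the $p$-Wasserstein space $\Wp(X)$ over a Hadamard space $X$, for all $1<p<\infty$. First, we use the structure of complete geodesics to show that a $k$-flat in $\Wp(X)$ forces $X$ to contain arbitrarily large, almost flat $k$-dimensional configurations. It follows that $\Wp(X)$ and $X$ have the same rank whenever $X$ is cocompact, which confirms an expectation of Bertrand and Kloeckner for all such spaces. In the second part, we answer in the negative Kloeckner's question whether the loose rank of a Hadamard space bounds the rank of its Wasserstein space. We construct Hadamard spaces without quasi-isometrically embedded planes whose Wasserstein spaces have any prescribed rank $k\geq2$, finite or infinite. Equality of ranks also fails for a complete, simply connected manifold of negative curvature.
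\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: motivation and main results}

Optimal transport associates to a complete separable metric space $X$ a much larger one, the $p$-Wasserstein space $\Wp(X)$, which contains $X$ as the set of Dirac masses. Kloeckner \cite{K} began a systematic study of how much of the geometry of $X$ survives in it, with two invariants in the foreground. The first is the isometry group, which has since been determined in many cases, see for example \cite{BK2,GTV,BTV,Len}. The second is the \emph{rank}, the supremum of those $k$ for which $\R^k$ embeds isometrically. Clearly $\rank\Wp(X)\geq\rank X$. Upper bounds are delicate, because already $\mathcal W_2(\R)$ contains Euclidean balls of every dimension and radius \cite{K}.

Kloeckner proved that $\mathcal W_2(\R^n)$ has rank $n$. Bertrand and Kloeckner \cite{BK} proved that $\mathcal W_2(X)$ has rank one if $X$ is a Hadamard space with the visibility property, for instance a CAT$(-1)$ space. Here and below, as in \cite{BK}, a \emph{Hadamard space} is a proper CAT(0) space. Balogh, Titkos and Virosztek \cite{BTV} showed that the Wasserstein space over the $n$-th Heisenberg group with the Kor\'anyi metric has rank $n$ for every $p>1$.

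Two problems were left open for general Hadamard spaces. The \emph{loose rank} of $X$ is the supremum of those $k$ for which $\Z^k$ embeds quasi-isometrically into $X$.
\begin{itemize}
\item Kloeckner \cite[Section 8, Question 3]{K} asked whether the loose rank of a Hadamard space $X$ is an upper bound for the rank of $\mathcal W_2(X)$.
\item Bertrand and Kloeckner \cite[Section 5]{BK} expected that $\rank\mathcal W_2(X)=\rank X$ ``for most, if not all'' Hadamard spaces.
\end{itemize}
To our knowledge both were open even for symmetric spaces of noncompact type and higher rank. Our first result proves the expected equality for every Hadamard space on which the isometry group acts cocompactly. This includes the symmetric spaces of noncompact type and the universal covers of all compact nonpositively curved manifolds and complexes.

\begin{theorem}\label{main1}
Let $1<p<\infty$ and let $X$ be a complete separable CAT(0) space. If $\R^k$ embeds isometrically into $\Wp(X)$, then for every finite $F\subset\R^k$ and every $\varepsilon>0$ there is a map $\phi:F\to X$ with
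\[
\big|d(\phi(u),\phi(v))-|u-v|\big|\leq\varepsilon\qquad(u,v\in F).
\]
Consequently, if $X$ is a cocompact Hadamard space, then $\rank\Wp(X)=\rank X$.
\end{theorem}

We start from the idea by which the rank is computed in \cite{BTV}. Optimality over very long time intervals forces all particles of a complete geodesic to move alike, and applying this to every line of a flat transfers the flat to the base space. In the Heisenberg group the particles share a velocity vector. In a CAT(0) space they share only their speed, so a flat yields measures on the boundary of $X$, which move along Lipschitz curves for the Tits metric. We differentiate Busemann functions along these curves. At a typical boundary point $\xi$ the derivatives are affine functions on the space of rays ending at $\xi$, and they split off a Euclidean factor of dimension $k$.

The equality of ranks needs some hypothesis. The Euclidean cone of total angle $4\pi$ contains no flat plane. But it is a branched double cover of $\R^2$, and the uniform measures on the fibres form a flat plane in its Wasserstein space. This cone is bi-Lipschitz to $\R^2$, so it says nothing about Kloeckner's question. Our second result shows that the answer to that question is negative, with the largest possible gap.

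\begin{theorem}\label{main2}
For every $k\in\{2,3,\dots\}\cup\{\infty\}$ there is a geodesically complete Hadamard space $X$ of loose rank $1$ such that $\rank\Wp(X)=k$ for all $1<p<\infty$.
\end{theorem}

For the proof we cover a given space by thin convex sets and glue finitely many copies of them in a pattern with no short essential cycles. This preserves the flats of the Wasserstein space and destroys quasi-flats at one large scale. We then iterate. The glued space is CAT(0) thanks to a collision estimate of the kind proved by Burago, Ferleger and Kononenko for billiards \cite{BFK}, combined with Otto's highly acyclic finite groups \cite{O1}. The construction is close in spirit to the ramified covers of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}.

Finally, singularities are not the reason why the equality of ranks fails. In particular, the CAT$(-1)$ assumption in the result of \cite{BK} cannot be relaxed to negative curvature.

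\begin{theorem}\label{main3}
There is a complete Riemannian manifold $X$, diffeomorphic to $\R^5$ and with negative sectional curvature, such that $\R^2$ embeds isometrically into $\Wp(X)$ for all $p\geq1$.
\end{theorem}

The proof of Theorem \ref{main1} uses the strict convexity of $L^p$, and we claim no upper bound for $p=1$.

\section{Preliminary notions and notation}

Let $(X,d)$ be complete and separable, with a base point $o$. The space $\Wp(X)$ consists of the Borel probability measures on $X$ with finite $p$-th moment. We write $x\sim\mu$ if the random point $x$ has law $\mu$, and call a pair $x\sim\mu$, $y\sim\nu$ a coupling. The Wasserstein distance is
\[
d_{\Wp}(\mu,\nu)=\min_{x\sim\mu,\ y\sim\nu}\|d(x,y)\|_p,\qquad\text{where }\|D\|_p=(\E|D|^p)^{1/p}.
\]
By the gluing lemma, countably many couplings that share marginals in a tree-like pattern can be realized on one probability space. We refer to \cite{V} for these facts.

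Geodesics are globally minimizing and have constant speed. A complete geodesic is defined on $\R$, and a ray on a half-line. Our reference for CAT(0) spaces is \cite{BH}. In such a space the midpoint $m$ of $y$ and $y'$ satisfies
\begin{equation}\label{CN}
d(x,m)^2\leq\tfrac12d(x,y)^2+\tfrac12d(x,y')^2-\tfrac14d(y,y')^2\qquad(x\in X).
\end{equation}
Conversely, a complete metric space is CAT(0) if every pair $y,y'$ admits a point $m$ satisfying \eqref{CN}. We also use Reshetnyak's quadruple inequality (see \cite[Section 2]{St}):
\begin{equation}\label{quad}
d(x,y)^2+d(x',y')^2-d(x,y')^2-d(x',y)^2\leq2\,d(x,x')\,d(y,y').
\end{equation}

From now on $X$ is a complete separable CAT(0) space. Let $\cR$ be the Polish space of rays $z:[0,\infty)\to X$ with $z(0)=o$ and arbitrary speed $|z|\geq0$, with the topology of locally uniform convergence. Put
\[
d_\infty(z,z')=\lim_{t\to\infty}\frac{d(z(t),z'(t))}{t},\qquad
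\beta_z(x)=\lim_{t\to\infty}\frac{d(x,z(t))^2-t^2|z|^2}{2t}.
\]
The first quotient is nondecreasing in $t$, so $d_\infty$ is a complete, lower semicontinuous metric on $\cR$. The function $\beta_z$ is $|z|$ times the Busemann function of the endpoint of $z$. It is convex and $|z|$-Lipschitz, it vanishes at $o$, and $\beta_z(x)$ is continuous in $(z,x)$ \cite[Chapter II.8]{BH}.

\begin{lemma}\label{busemann}
Let $z,z'\in\cR$. Then $\beta_z-\beta_{z'}$ is $d_\infty(z,z')$-Lipschitz. Suppose that $|z|>0$, let $b=\beta_z/|z|$, and let $c$ be a unit speed ray with the same endpoint as $z$. Then
\begin{equation}\label{EVI}
d(c(t+\eta),x)^2\leq d(c(t),x)^2+\eta^2+2\eta\big(b(x)-b(c(t))\big)\qquad(\eta\geq0,\ x\in X),
\end{equation}
and almost everywhere
\begin{equation}\label{slope}
-|z'|\leq(\beta_{z'}\circ c)'\leq-\frac{|z|^2+|z'|^2-d_\infty(z,z')^2}{2|z|}.
\end{equation}
\end{lemma}

\begin{proof}
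The first claim follows from \eqref{quad} with $y=z(t)$ and $y'=z'(t)$. The function $\eta\mapsto d(c(t+\eta),x)^2-\eta^2$ is convex with asymptotic slope $2(b(x)-b(c(t)))$, which gives \eqref{EVI}.

Put $2P=|z|^2+|z'|^2-d_\infty(z,z')^2$. Monotonicity of comparison angles at $o$ gives $d(z(t),z'(T))^2\leq t^2|z|^2+T^2|z'|^2-2tTP$, and hence $\beta_{z'}(z(t))\leq-tP$. So the convex, $|z'|$-Lipschitz function $\beta_{z'}\circ c$ has asymptotic slope at most $-P/|z|$. This gives \eqref{slope}.
\end{proof}

\section{Complete geodesics and flats in $\Wp(X)$}

In this section and the next, $1<p<\infty$. The following proposition takes the place of the description of complete geodesics by translations in \cite{K,BTV}. For $p=2$ and proper $X$, the constancy of the speed is already used in \cite[Section 5]{BK}.

\begin{proposition}\label{lines}
Let $(\mu_t)_{t\in\R}$ be a complete geodesic of speed $\sigma>0$ in $\Wp(X)$.
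\begin{enumerate}
\item[(i)] There is a random complete geodesic $\gamma$ in $X$, of speed $\sigma$ almost surely, with $\gamma(n)\sim\mu_n$ for all $n\in\Z$.
\item[(ii)] Every coupling $x\sim\mu_s$, $y\sim\mu_t$ satisfies $\E\,d(x,y)\geq\sigma|t-s|$, and some coupling satisfies $d(x,y)=\sigma|t-s|$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
Glue optimal couplings of consecutive measures to obtain $x_n\sim\mu_n$, $n\in\Z$. For $m<n$,
\[
\sigma(n-m)\leq\|d(x_m,x_n)\|_p\leq\Big\|\sum_{i=m}^{n-1}d(x_i,x_{i+1})\Big\|_p\leq\sigma(n-m).
\]
Since $L^p$ is strictly convex, all the $d(x_i,x_{i+1})$ equal one random variable $S$ with $\|S\|_p=\sigma$, and $d(x_m,x_n)=(n-m)S$. Thus $x_n=\gamma(n)$ for a random complete geodesic $\gamma$ of speed $S$. Let $\gamma'$ be an independent copy, of speed $S'$. Exchanging destinations cannot lower the cost, so
\[
2n\sigma\leq\|d(\gamma(-n),\gamma'(n))\|_p\leq n\|S+S'\|_p+\|d(\gamma(0),\gamma'(0))\|_p.
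\]
Letting $n\to\infty$ and using strict convexity again, we get $S=S'$. By independence $S$ is constant, which proves (i).

For (ii) we may reparametrize so that $s=0$ and $t=1$. The second claim then follows from (i). Given any coupling $(x,y)$, use (i) to glue on $x^-\sim\mu_{-n}$ and $y^+\sim\mu_{n+1}$ with $d(x^-,x)=d(y,y^+)=n\sigma$. Then
\[
\sigma\leq\|d(x^-,y^+)\|_p-2n\sigma\leq\|2n\sigma+d(x,y)\|_p-2n\sigma,
\]
and the right-hand side tends to $\E\,d(x,y)$.
\end{proof}

We now fix an isometric embedding $\Phi:\R^k\to\Wp(X)$ and put $M=\int d(o,x)\,\mathrm d\Phi(0)(x)$. By Proposition \ref{lines}(ii),
\begin{equation}\label{radius}
\E\,\big|d(o,x)-|u|\big|\leq M\qquad\text{if }x\sim\Phi(u).
\end{equation}
For $v\neq0$, apply Proposition \ref{lines}(i) to $t\mapsto\Phi(tv)$. Let $z\in\cR$ have the same speed and forward endpoint as $\gamma$, and let $\nu_v$ be the law of $z$. Let $\nu_0$ be the Dirac mass at the constant ray. These are the asymptotic measures of \cite{BK}, and part (i) of the next lemma is a variant of the asymptotic formula proved there. Define
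\[
B(v,u)=\min\big\{\E\,\beta_z(x):\ z\sim\nu_v,\ x\sim\Phi(u)\big\}.
\]
The minimum is attained, since the cost is continuous and bounded in absolute value by $|v|\,d(o,x)$.

\begin{lemma}\label{asymptotic}
Let $u,v,v'\in\R^k$.
\begin{enumerate}
\item[(i)] There is a coupling $z\sim\nu_v$, $z'\sim\nu_{v'}$ with $d_\infty(z,z')\leq|v-v'|$ almost surely.
\item[(ii)] We have $B(v,u)=B(v,0)-\ip{u,v}$, and $B(\cdot,0)$ is $M$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_n(y)$ be the path that runs along the segment from $o$ to $y$ during $[0,n]$ and then stops. With $\gamma$ and $z$ as above, $\sigma_n(\gamma(n))\to z$ locally uniformly. Hence $(\sigma_n)_\#\Phi(nv)\to\nu_v$ weakly. Choose $y\sim\Phi(nv)$ and $y'\sim\Phi(nv')$ with $d(y,y')=n|v-v'|$. By convexity, the paths $\sigma_n(y)$ and $\sigma_n(y')$ are at distance at most $t|v-v'|$ at each time $t$. Their joint laws are tight, and any weak limit point proves (i). Together with Lemma \ref{busemann}, this shows that $B(\cdot,0)$ is $M$-Lipschitz.

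For the identity in (ii) we may assume $v\neq0$. The random functions
\[
h_n(x)=|v|\big(d(x,\gamma(n))-d(o,\gamma(n))\big)
\]
are $|v|$-Lipschitz, vanish at $o$, and converge pointwise to $\beta_z$. For any coupling of $\gamma$ with $x\sim\Phi(u)$ and any compact $K\subset X$,
\[
\E|h_n(x)-\beta_z(x)|\leq\E\sup_K|h_n-\beta_z|+2|v|\int_{X\setminus K}d(o,\cdot)\,\mathrm d\Phi(u).
\]
So the left-hand side tends to zero uniformly over couplings. Minimizing $\E\,h_n(x)$ by means of Proposition \ref{lines}(ii), we obtain
\[
B(v,u)=\lim_{n\to\infty}|v|\big(|nv-u|-\E\,d(o,\gamma(n))\big).
\]
It remains to subtract the same formula for $u=0$.
\end{proof}

Let $v,w\in\R^k$ with $|w|=1$. A \emph{$(v,w)$-variation} is a curve $(z_s)_{s\in\R}$ in $\cR$ such that $|z_s|=|v+sw|$, $d_\infty(z_s,z_{s'})\leq|s-s'|$, and the \emph{derivative}
\[
a(x)=\lim_{s\to0}\frac{\beta_{z_s}(x)-\beta_{z_0}(x)}{s}
\]
exists for every $x\in X$. It is essential that this limit is two-sided. By Lemma \ref{busemann}, the difference quotients and $a$ are $1$-Lipschitz, and they vanish at $o$.

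\begin{lemma}\label{variations}
Fix a unit vector $w$. For almost every $v\in\R^k$ there is a random $(v,w)$-variation with $z_s\sim\nu_{v+sw}$ for all $s$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset C(\R,\cR)$ be the closed set of curves that are $1$-Lipschitz for $d_\infty$. Fix $v$, and glue the couplings of Lemma \ref{asymptotic}(i) along the parameters $s\in2^{-j}\Z$. The marginals do not depend on $j$, so a subsequence of these processes converges in the sense of finite-dimensional distributions. The limit is indexed by the dyadic numbers and is $1$-Lipschitz, because $d_\infty$ is lower semicontinuous. It extends to a random element of $\mathcal C$. By continuity, $z_s\sim\nu_{v+sw}$ and $|z_s|=|v+sw|$ for all $s$.

For a curve in $\mathcal C$, each function $s\mapsto\beta_{z_s}(x)$ is Lipschitz. At almost every $s$ it is therefore differentiable for all $x$ in a countable dense set. It is then differentiable for all $x$, since the difference quotients are $1$-Lipschitz in $x$. By Fubini's theorem and a shift of the parameter, the set $A$ of vectors $v$ for which the conclusion holds has full measure on every line parallel to $w$. The set $A$ is the projection of a Borel set of pairs consisting of a vector and a probability measure on $\mathcal C$. So it is analytic, hence Lebesgue measurable, and it has full measure.
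\end{proof}

\section{The metric rank of $\Wp(X)$: Proof of Theorem \ref{main1}}

Let $\xi$ be a boundary point of $X$. On the set of unit speed rays $c:[t_0,\infty)\to X$ ending at $\xi$, with $t_0\in\R$ arbitrary, consider the pseudometric
\[
d_\xi(c,c')=\lim_{t\to\infty}d(c(t),c'(t)).
\]
Let $Y_\xi$ be the completion of the associated metric space. This is the product of a line with the transverse space of $\xi$, see \cite{Leeb,CM}.

We recall why $Y_\xi$ is CAT(0), as we need a description of its midpoints. Given $c$ and $c'$, the function $D(t)=d(c(t),c'(t))^2$ is convex and nonincreasing. Let $m(t)$ be the midpoint of $c(t)$ and $c'(t)$, and let $m_r$ be the ray to $\xi$ with $m_r(r)=m(r)$. For $t\geq r$, the point $m_r(t)$ lies within $\sqrt{D(r)}/2$ of both $c(t)$ and $c'(t)$. So \eqref{CN} gives
\begin{equation}\label{midpoints}
d(m_r(t),m(t))^2\leq\tfrac14\big(D(r)-D(t)\big).
\end{equation}
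Hence $m_r$ converges in $Y_\xi$ as $r\to\infty$, and \eqref{CN} passes to the limit. By density $Y_\xi$ is CAT(0), and $\lim m_r$ is the midpoint of $c$ and $c'$.

For $x\in X$, let $\bar x\in Y_\xi$ be the ray with $c(0)=x$. The map $x\mapsto\bar x$ is $1$-Lipschitz. A function is called affine if its restriction to every geodesic is affine.

The next lemma is the main point of the proof. It is an analogue at infinity of the fact that the tangent cones of a separable CAT(0) space split along a Lipschitz curve at almost every time, compare \cite{DGPS}.

\begin{lemma}\label{affine}
Let $v\neq0$, let $(z_s)$ be a $(v,w)$-variation with derivative $a$, and let $\xi$ be the endpoint of $z_0$. There is a $1$-Lipschitz affine function $\bar a$ on $Y_\xi$ with $\bar a(\bar x)=a(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
Put $b=\beta_{z_0}/|v|$, $a_s=(\beta_{z_s}-\beta_{z_0})/s$ and $\tau=\ip{v,w}/|v|$. For a unit speed ray $c$ ending at $\xi$, inequality \eqref{slope} gives
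\[
|v|+s\tau\leq-(\beta_{z_s}\circ c)'\leq|v+sw|\leq|v|+s\tau+\frac{s^2}{2|v|}.
\]
Therefore
\begin{equation}\label{slow}
t\mapsto a_s(c(t))+\tau t\quad\text{is }\frac{|s|}{2|v|}\text{-Lipschitz.}
\end{equation}
In particular, $\bar a(c)=a(c(t))+\tau t$ does not depend on $t$. This defines a $1$-Lipschitz function on $Y_\xi$ with $\bar a(\bar x)=a(x)$.

Take two rays $c,c'$, with $D$, $m$ and $m_r$ as above, and put
\[
\delta(t)=\tfrac12b(c(t))+\tfrac12b(c'(t))-b(m(t))\geq0.
\]
By \eqref{EVI}, for $\eta>0$,
\[
D(t+\eta)\leq2d(c(t+\eta),m(t))^2+2d(c'(t+\eta),m(t))^2\leq D(t)+4\eta^2-8\eta\,\delta(t).
\]
Thus $8\delta(t)\leq-D'_+(t)$, and the convexity of $D$ yields $4t\delta(t)\leq D(t/2)-D(t)\to0$. We can therefore choose $s=s(t)>0$ such that
\[
t\,s(t)\to0\qquad\text{and}\qquad\delta(t)/s(t)\to0\qquad(t\to\infty).
\]
By the first condition and \eqref{slow}, every fixed ray $c''$ to $\xi$ satisfies
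\begin{equation}\label{limit}
a_{\pm s(t)}(c''(t))+\tau t\to\bar a(c'').
\end{equation}
On the other hand, the convexity of $\beta_{z_s}$ and of $\beta_{z_{-s}}$ gives
\begin{align*}
a_s(m(t))&\leq\tfrac12a_s(c(t))+\tfrac12a_s(c'(t))+|v|\delta(t)/s,\\
a_{-s}(m(t))&\geq\tfrac12a_{-s}(c(t))+\tfrac12a_{-s}(c'(t))-|v|\delta(t)/s.
\end{align*}
Replace $m(t)$ by $m_r(t)$, with an error controlled by \eqref{midpoints}. Add $\tau t$ to both sides and let $t\to\infty$. By \eqref{limit},
\[
\big|\bar a(m_r)-\tfrac12\bar a(c)-\tfrac12\bar a(c')\big|\leq\tfrac12\big(D(r)-d_\xi(c,c')^2\big)^{1/2}.
\]
Letting $r\to\infty$, we see that $\bar a$ respects the midpoint of $c$ and $c'$. By density and continuity, $\bar a$ is affine.
\end{proof}

\begin{lemma}\label{splitting}
Let $Y$ be a complete CAT(0) space and $y_0\in Y$. There is a splitting $Y=\mathcal H\times Y'$, with $\mathcal H$ a Hilbert space and $y_0\in\{0\}\times Y'$, that has the following property. Suppose that $f$ is $1$-Lipschitz and affine, $f(y_0)=0$, and there are points $y_n^\pm$ with
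\[
d(y_0,y_n^\pm)\to\infty,\qquad f(y_n^\pm)/d(y_0,y_n^\pm)\to\pm1.
\]
Then $f(h,y')=\ip{h,e}$ for a unit vector $e\in\mathcal H$.
\end{lemma}

\begin{proof}
By \cite[Theorem II.6.15]{BH}, there is a splitting in which every isometry of constant displacement is a translation of $\mathcal H$.

Fix $y\in Y$ and $r>0$, and let $q_n$ be the point of $[y,y_n^+]$ at distance $r$ from $y$. Then $f(q_n)\to f(y)+r$. The value of $f$ at the midpoint of $q_n$ and $q_l$ has the same limit as $n,l\to\infty$, so this midpoint has distance at least $r-o(1)$ from $y$. By \eqref{CN}, the sequence $(q_n)$ is Cauchy. Thus the segments $[y,y_n^+]$ converge to a ray on which $f$ has slope $1$. Likewise the segments $[y,y_n^-]$ converge to a ray on which $f$ has slope $-1$. Since $f$ is $1$-Lipschitz, the two rays form a line.

By convexity of the metric, the lines through different points are parallel and equally oriented. By \cite[Theorem II.2.14]{BH}, the unit shift along them is an isometry. So it is the translation by a unit vector $e\in\mathcal H$. Now $|f(h,y')+n|\leq d((h+ne,y'),y_0)$ for all $n\in\Z$, and letting $n\to\pm\infty$ gives $f(h,y')=\ip{h,e}$.
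\end{proof}

We can now prove Theorem \ref{main1}. We first choose a random boundary point $\xi$ together with finitely many variations. Then we show that their derivatives span a $k$-dimensional Euclidean factor of $Y_\xi$, and finally we return to $X$.

\step{1} Let $W$ consist of the standard basis vectors $e_i$ of $\R^k$ and the vectors $e_{ij}=(e_i+e_j)/\sqrt2$, $i<j$. Choose $v\neq0$ for which Lemma \ref{variations} holds for every $w\in W$. Below, $\lambda$ tends to infinity through the powers of $2$. By gluing, we realize on one probability space
\begin{itemize}
\item a ray $z\sim\nu_v$, with endpoint $\xi$;
\item for each $w\in W$, a $(v,w)$-variation with $z^w_0=z$ and $z_s^w\sim\nu_{v+sw}$, whose derivative we call $a_w$;
\item for each $u=\pm\lambda w$ with $w\in W$, a point $x_u\sim\Phi(u)$ with $\E\,\beta_z(x_u)=B(v,u)$.
\end{itemize}
By Lemma \ref{asymptotic}(ii),
\[
\E\big[\beta_{z^w_s}(x_u)-\beta_z(x_u)\big]\geq B(v+sw,u)-B(v,u)\geq-s\ip{u,w}-M|s|.
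\]
Divide by $s$ and let $s\to0$ from either side. Dominated convergence gives
\begin{equation}\label{mean}
\big|\E\,a_w(x_u)+\ip{u,w}\big|\leq M
\end{equation}
for all $w\in W$ and all $u$ under consideration.

\step{2} The variables $d(o,x_{\mp\lambda w})\mp a_w(x_{\mp\lambda w})$ are nonnegative. By \eqref{radius} and \eqref{mean}, they have expectation at most $2M$. Since $\sum1/\lambda<\infty$, this and \eqref{radius} imply
\begin{equation}\label{as}
d(o,x_{\mp\lambda w})/\lambda\to1,\qquad a_w(x_{\mp\lambda w})/\lambda\to\pm1,
\end{equation}
almost surely and in $L^1$. By Lemmas \ref{affine} and \ref{splitting}, almost surely $Y_\xi=\mathcal H\times Y'$, with $\bar o\in\{0\}\times Y'$, and $\bar a_w(h,y')=\ip{h,\hat w}$ for unit vectors $\hat w\in\mathcal H$.

Fix $w'\in W$ and let $h_\lambda$ be the $\mathcal H$-component of $\bar x_{-\lambda w'}$. By \eqref{as}, $\limsup|h_\lambda|/\lambda\leq1$ and $\ip{h_\lambda,\hat w'}/\lambda\to1$. So $h_\lambda/\lambda\to\hat w'$, and
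\[
a_w(x_{-\lambda w'})/\lambda\to\ip{\hat w,\hat w'}\qquad\text{almost surely.}
\]
In particular the limit is measurable. The variables on the left are uniformly integrable by \eqref{as}, so \eqref{mean} gives
\[
\E\ip{\hat w,\hat w'}=\ip{w,w'}\qquad(w,w'\in W).
\]
Hence $\E|\hat e_i+\hat e_j-\sqrt2\,\hat e_{ij}|^2=0$. As all three vectors have length one, $\hat e_1,\dots,\hat e_k$ are almost surely orthonormal. Thus some $Y_\xi$ contains an isometric copy of $\R^k$.

\step{3} Approximate finitely many points of this copy by rays, and evaluate the rays at a large common time. This gives the first assertion of the theorem.

Suppose that $X$ is proper and cocompact. Take increasing finite sets $F_j\ni0$ with dense union in $\R^k$, and maps $\phi_j:F_j\to X$ with error $1/j$. After composing with isometries, all the points $\phi_j(0)$ lie in one compact set. A diagonal subsequence converges to a distance preserving map on $\bigcup F_j$, which extends to $\R^k$. So $\rank X\geq\rank\Wp(X)$, and the opposite inequality is trivial. \qed

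\medskip
Let $\dim X$ be the supremum of the topological dimensions of the compact subsets of $X$. For CAT(0) spaces this is Kleiner's geometric dimension \cite{Kl}.

\begin{corollary}\label{dimension}
Every complete separable CAT(0) space satisfies $\rank\Wp(X)\leq\dim X$. If $X$ is a cocompact Hadamard space, then $\Wp(\R^k)$ embeds isometrically into $\Wp(X)$ exactly when $k\leq\rank X$.
\end{corollary}

\begin{proof}
If $\dim X\leq n$, then by \cite[Theorem 1.3]{CL} the circumradius of a bounded subset of $X$ is at most $\sqrt{n/(2n+2)}$ times its diameter. This inequality passes to finite subsets of $Y_\xi$. A regular $k$-simplex in a flat of $Y_\xi$ has its Euclidean circumradius, because the projection onto the flat is $1$-Lipschitz. So $k\leq n$. The second claim follows from Theorem \ref{main1} and from pushing measures forward along a flat of $X$.
\end{proof}

\section{Large rank over spaces of loose rank one: Proof of Theorem \ref{main2}}

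Call a pointed Hadamard space $(X,o)$ \emph{tame} if it is unbounded and geodesically complete, and its unit speed rays from $o$ form a totally bounded set for $d_\infty$. Euclidean spaces are tame. We write $|x|=d(o,x)$, and balls are closed. Our first task is to find a good convex cover.

\begin{lemma}\label{cover}
Let $(X,o)$ be tame, $R>0$ and $0<\varepsilon<1$. There are closed convex sets $U_1,\dots,U_m$, $m\geq2$, and a constant $C\geq1$ such that:
\begin{enumerate}
\item[(i)] the $U_i$ cover $X$, and each contains the ball $B(o,R)$;
\item[(ii)] $d(x,y)\leq\big||x|-|y|\big|+\varepsilon(|x|+|y|)$ whenever $x,y\in U_i$ and $|x|,|y|\geq8R/\varepsilon^2$;
\item[(iii)] for every nonempty index set $I$, the set $U_I=\bigcap_{i\in I}U_i$ satisfies
\[
\dist(x,U_I)\leq C\max_{i\in I}\dist(x,U_i)\qquad(x\in X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_m$ be an $\varepsilon^2/8$-net of unit speed rays from $o$. Let $s_i(z)$ be the asymptotic slope of $\beta_{z_i}$ along a unit speed ray $z$, and put $s_I=\inf_z\max_{i\in I}s_i(z)$. Choose $\kappa\in(1-\varepsilon^2/4,\,1-\varepsilon^2/8)$ different from the finitely many numbers $-s_I$. Set
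\[
F_i(x)=\beta_{z_i}(x)+\kappa|x|,\qquad U_i=\{F_i\leq2R\}.
\]
The $F_i$ are convex and $2$-Lipschitz and vanish at $o$, so $B(o,R)\subset U_i$. Every point lies on a unit speed ray $z$ from $o$. If $d_\infty(z,z_i)\leq\varepsilon^2/8$, then $F_i\leq0$ on $z$ by Lemma \ref{busemann}. This proves (i). For $x\in U_i$ with $|x|\geq8R/\varepsilon^2$, inequality \eqref{EVI} gives
\[
d(x,z_i(|x|))^2\leq2|x|^2+2|x|\beta_{z_i}(x)\leq2(1-\kappa)|x|^2+4R|x|\leq\varepsilon^2|x|^2,
\]
which implies (ii).

For (iii), put $F=\max_{i\in I}F_i$ and let $x\notin U_I$. Since $F(x)-2R\leq2\max_{i\in I}\dist(x,U_i)$, it suffices to bound $\dist(x,U_I)$ by a fixed multiple of $F(x)-2R$.

If $s_I+\kappa<0$, then $F$ has asymptotic slope $-\theta<0$ along some ray. By convexity it decreases at rate at least $\theta$ along the asymptotic ray from $x$. Hence $\dist(x,U_I)\leq(F(x)-2R)/\theta$.

If $s_I+\kappa>0$, then $U_I$ contains no ray. As $X$ is proper, $U_I$ lies in some ball $B(o,D)$. Let $y\in[o,x]$ satisfy $F(y)=2R$. Convexity gives $F(x)-2R\geq(2R/D)\,d(x,y)$.
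\end{proof}

We now glue copies of the sets $U_i$. Let $\mathsf E$ be the set of two-element subsets of $\{1,\dots,m\}$, and let $\widehat G$ be the group generated by $\mathsf E$ subject only to the relations $e^2=1$. It acts on $\{1,\dots,m\}$ from the right, with $e=\{i,j\}$ acting as the transposition of $i$ and $j$. Let $G$ be any quotient of $\widehat G$ through which this action factors. The \emph{type} $\iota(g)$ of $g\in G$ is the image of the index $1$ under $g$. For $\alpha\subset\mathsf E$, let $G[\alpha]$ be the subgroup generated by $\alpha$. Put
\[
\alpha(x)=\big\{\{i,j\}\in\mathsf E:\ x\in U_i\cap U_j\big\},\qquad
X_G=\big\{(x,g)\in X\times G:\ x\in U_{\iota(g)}\big\}/\!\sim,
\]
where $(x,g)\sim(x,gh)$ for $h\in G[\alpha(x)]$. Note that $x\in U_{\iota(gh)}$ for such $h$. We write $[x,g]$ for the class of $(x,g)$ and put $\pi[x,g]=x$. The sets
\[
S_g=\{[x,g]:\ x\in U_{\iota(g)}\}
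\]
are the \emph{sheets}. Over $B(o,R)$ all sheets coincide. Multiplying by at most one generator, we see that
\begin{equation}\label{type}
\text{every point over $U_i$ lies in a sheet of type $i$.}
\end{equation}

A \emph{polygon} is a finite concatenation of segments, called sides, each lying in one sheet. The distance in $X_G$ is the infimum of the lengths of polygons. Then $\pi$ is $1$-Lipschitz and is isometric on every sheet. Distinct points over $x$ have positive distance. Indeed, $\alpha(y)\subset\alpha(x)$ for $y$ near $x$, so a short polygon starting at $[x,g]$ uses only sheets indexed by $gG[\alpha(x)]$.

Write $\widehat X=X_{\widehat G}$. The Cayley graph of $\widehat G$ is a tree, and the cosets $g\widehat G[\alpha]$ are subtrees. Thus $\widehat X$ arises by gluing, for each edge of the tree, the two corresponding sheets along a closed convex set. By Reshetnyak's gluing theorem \cite[Theorem II.11.1]{BH}, applied to finite subtrees, $\widehat X$ is a possibly incomplete CAT(0) space.

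The next lemma is a version of the collision bound of \cite{BFK}, with Lemma \ref{cover}(iii) as the nondegeneracy condition. We include a proof in our setting.

\begin{lemma}\label{sides}
There is an integer $n_0=n_0(m,C)$ such that every geodesic segment of $\widehat X$ is a polygon with at most $n_0$ sides.
\end{lemma}

\begin{proof}
Let $c$ be a geodesic from a point of $S_{g_0}$ to a point of $S_{g_n}$, where $g_l=g_{l-1}e_l$ is the path in the tree. It meets the convex sets $W_l=S_{g_{l-1}}\cap S_{g_l}$ at times $t_1\leq\dots\leq t_n$. Put $I_l=e_l\cup\{\iota(g_l)\}$, so that $\pi(W_l)=U_{I_l}$, and let $I=\bigcup I_l$. We show by induction on $|I|$ that $(2C^2+3)^{|I|}$ sides suffice. This is clear if $I$ is empty.

The copy $Z$ of $U_I$ in $S_{g_0}$ is contained in every $W_l$. If $c$ meets $Z$, two sides suffice, one in $S_{g_0}$ and one in $S_{g_n}$. Assume that it does not, and put
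\[
u(t)=\dist(c(t),Z)=\dist(\pi c(t),U_I)>0,\qquad w_l(t)=\dist(c(t),W_l).
\]
Each $w_l$ is convex, vanishes at $t_l$, and is at most $u$. Call a set of consecutive indices $l$ a \emph{block} if the corresponding $I_l$ cover $I$. By Lemma \ref{cover}(iii), every block $P$ satisfies
\begin{equation}\label{block}
u\leq C\max_{l\in P}w_l.
\end{equation}

Suppose that there are $q+2$ disjoint blocks, with $q\geq1$. Let $J$ be the interval from the last time of the first block to the first time of the last block. Applying \eqref{block} to a middle block shows that $J$ has positive length. Let $T$ minimize $u$ on $J$. If $t\in J$ and $t\leq T$, then $w_l(t)\leq w_l(T)\leq u(T)$ for all $l$ in the first block. If $t\geq T$, the same holds for the last block. Hence $u\leq Cu(T)$ on $J$.

One of the middle blocks spans a time interval $[t',t'']$ of length at most $|J|/q$. Reversing time if necessary, assume that $t'$ lies in the left half of $J$. Let $t^*$ be the right endpoint of $J$. For $l$ in this block, convexity gives
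\[
w_l(t'')\leq\frac{t''-t'}{t^*-t'}\,w_l(t^*)\leq\frac{2C}{q}\,u(T).
\]
By \eqref{block}, $u(T)\leq u(t'')\leq2C^2u(T)/q$, so $q\leq2C^2$.

Now divide $1,\dots,n$, from the left, into shortest possible blocks and a remainder that is not a block. Cut $c$ at the last time of each block. This gives at most $2C^2+3$ geodesics. Each has a tree path whose index set is a proper subset of $I$, so the induction hypothesis applies.
\end{proof}

In general the fibres of $\widehat X\to X$ are infinite and carry no uniform probability measure. We need a finite quotient of $\widehat G$ that behaves like $\widehat G$ on polygons with few sides. It is provided by the following theorem on groups without short coset cycles, see \cite{O1} and the exposition in \cite{O2}.

\begin{theorem}[Otto]\label{otto}
Let $G_0$ be a finite group generated by a set $\mathsf E$ of involutions, and let $N\geq2$. There is a finite group $G$, generated by involutions indexed by $\mathsf E$ and admitting a generator-preserving homomorphism onto $G_0$, with the following property. If $2\leq n\leq N$, $\alpha_l\subset\mathsf E$ and $h_l\in G[\alpha_l]$ for $l\in\Z/n\Z$, and $h_1\cdots h_n=1$, then for some $l$
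\[
h_l\in G[\alpha_{l-1}\cap\alpha_l]\,G[\alpha_l\cap\alpha_{l+1}].
\]
\end{theorem}

We apply it to the symmetric group on $m$ letters, generated by all transpositions. The natural map $\varpi:\widehat X\to X_G$ is $1$-Lipschitz and is isometric on sheets.

\begin{lemma}\label{lifting}
For this group $G$, every polygon in $X_G$ lifts to a polygon in $\widehat X$, and every closed polygon with at most $N$ sides lifts to a closed polygon.
\end{lemma}

\begin{proof}
Suppose that consecutive sides lie in $S_{g_l}$ and $S_{g_{l+1}}$ and meet over $x_l$. Then $h_l=g_l^{-1}g_{l+1}$ belongs to $G[\alpha_l]$, where $\alpha_l=\alpha(x_l)$. Any choice of preimages $\hat h_l\in\widehat G[\alpha_l]$ gives a lift. It remains to show that if $n\leq N$ and $h_1\cdots h_n=1$, then the preimages can be chosen with $\hat h_1\cdots\hat h_n=1$.

This is trivial for $n=1$. For $n=2$, Theorem \ref{otto} gives $h_1=h_2^{-1}\in G[\alpha_1\cap\alpha_2]$, and we lift within $\widehat G[\alpha_1\cap\alpha_2]$. For $n\geq3$, write $h_l=ab$ as in the theorem, and choose preimages $\hat a,\hat b$ in the corresponding subgroups of $\widehat G$. Delete $h_l$, and replace its neighbours by $h_{l-1}a$ and $bh_{l+1}$. By induction the shorter relation lifts. Let $\hat h'$ and $\hat h''$ be the resulting preimages of these two elements. Then $\hat h_{l-1}=\hat h'\hat a^{-1}$, $\hat h_l=\hat a\hat b$ and $\hat h_{l+1}=\hat b^{-1}\hat h''$ give a lift of the original relation.
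\end{proof}

We can now carry out one stage of the construction.

\begin{proposition}\label{stage}
Let $(X,o)$ be tame, $R>0$, and let $L\geq1$ be an integer. There are a tame space $(X',o')$, a $1$-Lipschitz surjection $\pi:X'\to X$ with finite fibres and $\pi(o')=o$, and a number $R'>0$, such that:
\begin{enumerate}
\item[(a)] $X'$ is a finite union of closed convex sets containing $o'$ on which $\pi$ is isometric, and $\pi$ maps $B(o',R)$ isometrically onto $B(o,R)$;
\item[(b)] spreading each atom uniformly over its fibre preserves the distance $d_{\Wp}$ between finitely supported measures, for all $p$;
\item[(c)] there is no $L$-bi-Lipschitz map $\phi:\Z^2\cap[-R',R']^2\to X'$ with $d(o',\phi(0))\leq L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
K=100L^3,\qquad\varepsilon=L/K,\qquad\Lambda=3LK,\qquad Q=(2\Lambda+1)^2.
\]
Take the cover of Lemma \ref{cover} for $R$ and $\varepsilon$, the number $n_0$ of Lemma \ref{sides}, and the group $G$ of Theorem \ref{otto} for $N=n_0Q$. Let $X'=X_G$, and let $o'$ be the point over $o$.

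\step{1} We show that $X'$ is tame and satisfies (a). It is proper, being a finite union of sheets. Given a polygon in $X'$, lift it, replace the lift by the geodesic with the same endpoints, and project back. This shows that distances in $X'$ are infima over polygons with at most $n_0$ sides. By properness and the finiteness of $G$, these infima are attained.

Join $y,y'\in X'$ by such a geodesic polygon. For any $x\in X'$, complete it by two more to a triangle with third vertex $x$. The triangle is a closed polygon with at most $3n_0\leq N$ sides, so it has a closed lift. The three lifted paths are geodesics, because $\varpi$ is $1$-Lipschitz and preserves their lengths. Inequality \eqref{CN} in $\widehat X$ now implies \eqref{CN} for $x$ and the midpoint of our geodesic from $y$ to $y'$. So $X'$ is a Hadamard space, and (a) holds by construction.

Every segment of $X$ splits into finitely many pieces, each contained in some $U_i$. By \eqref{type}, it therefore lifts isometrically, starting from any point over its initial point. To prolong a geodesic of $X'$, prolong the projection of its last side and lift the prolongation. The result is a local geodesic, hence a geodesic. So $X'$ is geodesically complete. Every ray from $o'$ lies in one sheet, since there are finitely many sheets and they are convex and contain $o'$. Hence the unit speed rays from $o'$ form a totally bounded set.

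\step{2} We prove (b). This is a finite version of the familiar lifting of measures from the quotient by a compact isometry group, compare \cite{LV}. The subgroup $H=\{h\in G:\iota(h)=1\}$ acts on $X'$ by the isometries $[x,g]\mapsto[x,hg]$. By \eqref{type}, it is transitive on each fibre. Any $x,y\in X$ have preimages $x',y'$ at distance $d(x,y)$. If $h$ is uniform in $H$, then $(hx',hy')$ couples the uniform measures on the two fibres at constant distance $d(x,y)$. So spreading does not increase $d_{\Wp}$. It does not decrease it either, because $\pi$ is $1$-Lipschitz.

\step{3} We prove (c). Choose an integer $\lambda\geq\max\{L,8R/\varepsilon^2\}$, put $R'=\lambda\Lambda$, and suppose that $\phi$ exists. The function
\[
\rho(a)=d(o',\phi(\lambda a))/\lambda\qquad(a\in\Z^2\cap[-\Lambda,\Lambda]^2)
\]
is $L$-Lipschitz, and $|a|/L-1\leq\rho(a)\leq L|a|+1$. Consider the union of the closed unit lattice squares having a vertex with $\rho\leq K$. It is a neighbourhood of $0$ contained in $(-\Lambda,\Lambda)^2$. Its boundary therefore contains a simple closed lattice path $\Gamma$ with nonzero winding number about $0$. This path has at most $Q$ vertices, and each satisfies $K<\rho(a)\leq K+2L$. In particular $|a|\geq99L^2$.

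Join the points $\phi(\lambda a)$, for consecutive vertices $a$ of $\Gamma$, by geodesics. Each has length at most $L\lambda$. We obtain a closed polygon $c$ with at most $N$ sides, on which
\[
\lambda\leq(K-L)\lambda\leq d(o',\cdot)\leq(K+3L)\lambda\leq2K\lambda.
\]
By Lemma \ref{cover}(ii), two points of $c$ in the same sheet are at distance at most $4L\lambda+4\varepsilon K\lambda=8L\lambda$.

Extend $\phi^{-1}$ coordinatewise to a $2L$-Lipschitz map $\psi:X'\to\R^2$. On the geodesic starting at $\phi(\lambda a)$, the map $\psi$ stays within $2L^2\lambda$ of $\lambda a$. Hence $|\psi|\geq97L^2\lambda$ on $c$, and $\psi\circ c$ has the same nonzero winding number as $\Gamma$. Moreover, the part of $c$ in any one sheet is mapped by $\psi$ into a disc of radius $16L^2\lambda$ that avoids $0$.

Lift $c$ to a closed polygon $\hat c$ in $\widehat X$. After inserting sides of length zero, we may assume that consecutive sides lie in equal or adjacent sheets. The sheets used then form a finite subtree $\mathcal T$ of the Cayley tree. For $g\in\mathcal T$, choose a disc $\Delta_g\not\ni0$ containing $\psi\varpi(\hat c\cap S_g)$. The discs of adjacent vertices have nonempty convex intersection. Since $\mathcal T$ is a tree, we can choose a branch of the argument on each $\Delta_g$ so that the branches at adjacent vertices agree on the intersection. These branches define a continuous argument along the closed curve $\psi\circ c$. Its winding number is therefore zero, a contradiction.
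\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
First let $k$ be finite. Put $X_0=\R^k$ and $R_1=1$. Obtain $X_j$ and $R_j'$ from $X_{j-1}$ by Proposition \ref{stage}, with $L=j$ and $R=R_j$. Then set
\[
R_{j+1}=R_j+j+2jR_j'.
\]
By (a), the ball $B_j$ of radius $R_{j+1}$ about the base point of $X_j$ is identified with the ball of the same radius in every later space. Let $X$ be the increasing union of the $B_j$. Its balls about $o$ are compact and CAT(0), and its geodesics can be prolonged. So $X$ is a geodesically complete Hadamard space.

Suppose that $\Z^2$ embeds quasi-isometrically into $X$. Restricting to a sparse sublattice and rescaling the domain, we get, for some integer $j$, a $j$-bi-Lipschitz map $\phi:\Z^2\to X$ with $d(o,\phi(0))\leq j$. It maps $\Z^2\cap[-R'_j,R'_j]^2$ into $B_j\subset X_j$, contradicting (c). Since $X$ contains a line, its loose rank is $1$.

Let $\Phi_0(v)=\delta_v$, and obtain $\Phi_j(v)$ by spreading $\Phi_{j-1}(v)$ over the fibres. By (b), each $\Phi_j:\R^k\to\Wp(X_j)$ is isometric. By (a), $\Phi_j(v)$ is supported at distance $|v|$ from the base point, so it does not depend on $j$ once $R_{j+1}\geq|v|$. The limit is an isometric embedding of $\R^k$ into $\Wp(X)$. By (a) and induction, each $B_j$ is a finite union of compact sets isometric to subsets of $\R^k$. Thus $\dim X\leq k$, and Corollary \ref{dimension} gives $\rank\Wp(X)=k$.

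For $k=\infty$, start with $X_0=\R$. Before the $j$-th application of Proposition \ref{stage}, attach a copy of $\R^j$ by its origin to a point of $X_{j-1}$ outside $B(o,R_j)$. This preserves tameness, the ball $B(o,R_j)$, and the flats of measures already constructed. The arguments above show that the limit has loose rank $1$, and that the Dirac masses of each attached $\R^j$ give rise to a $j$-flat in $\Wp(X)$.
\end{proof}

\section{A negatively curved manifold: Proof of Theorem \ref{main3}}

We twist a warped product slightly. Regard hyperbolic space $H^3$ as a solvable Lie group, with a left-invariant orthonormal frame $e_1,e_2,e_3$. Choose a smooth vector field $V$ on $H^3$ that has no zeros and has a periodic orbit, and whose components in this frame are bounded together with their first and second frame derivatives. For instance, identify $H^3$ with $\R^3$ and multiply $(-y_2,\,y_1,\,y_1^2+y_2^2-1)$ by a suitable rapidly decaying positive function. For $x\in\R^2$ put
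\[
h(x)=e^{|x|^2/2},\qquad(a_1,a_2)=\frac{1-h^{-3}}{3|x|^2}\,(-x_2,x_1).
\]
The $a_i$ are smooth, and $\partial_1a_2-\partial_2a_1=h^{-3}$. For small $\varepsilon>0$, give $X=\R^2\times H^3$ the Riemannian metric for which
\[
T_i=\partial_i+\varepsilon a_iV\quad(i=1,2),\qquad Z_\alpha=h^{-1}e_\alpha\quad(\alpha=1,2,3)
\]
are orthonormal. The projection to $\R^2$ is a Riemannian submersion. Over bounded subsets of $\R^2$ the metric is bi-Lipschitz to the product metric, so $X$ is complete.

\step{1} Let $\mu$ be the invariant probability measure on the periodic orbit of $V$, and put $\Phi(x)=\delta_x\otimes\mu$. The horizontal lifts of a segment $[x,x']$ have length $|x-x'|$ and act on $H^3$ by a map of the flow of $V$. So they transport $\Phi(x)$ to $\Phi(x')$. Since the projection is $1$-Lipschitz, $\Phi$ is an isometric embedding of $\R^2$ into $\Wp(X)$ for every $p\geq1$.

\step{2} We estimate the curvature form $\mathcal Q$ on bivectors, normalized so that $\mathcal Q(\omega,\omega)$ is the sectional curvature for a unit decomposable $\omega$. Write
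\[
\omega=c\,T_1\wedge T_2+\omega_1+\omega_2,
\]
where $\omega_1$ is a combination of the $T_i\wedge Z_\alpha$ and $\omega_2$ of the $Z_\alpha\wedge Z_\beta$. For $\varepsilon=0$ the metric is a warped product, and $\mathcal Q$ is block diagonal for this decomposition. Its three blocks are
\[
0,\qquad-h^{-1}\operatorname{Hess}h\otimes\mathrm{Id}\leq-\mathrm{Id},\qquad-(e^{-|x|^2}+|x|^2)\,\mathrm{Id}\leq-\mathrm{Id}.
\]
For general $\varepsilon$, put $A=\frac12\varepsilon h^{-3}V$. The brackets are
\[
[T_1,T_2]=2A,\qquad[T_i,Z_\alpha]=-x_iZ_\alpha+\varepsilon a_ih^{-1}[V,e_\alpha],\qquad[Z_\alpha,Z_\beta]=h^{-2}[e_\alpha,e_\beta].
\]
So the structure functions of the frame have the form $f_0+\varepsilon f_1$. Here $f_0=O(1+|x|)$ depends only on $x$, while $f_1=O((1+|x|)^{-1})$ has bounded frame derivatives. Each curvature component is a linear expression in the frame derivatives of the structure functions plus a quadratic expression in the functions themselves. Hence the components of $\mathcal Q$ differ from their values at $\varepsilon=0$ by $O(\varepsilon)$, uniformly on $X$.

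Some components need a sharper estimate. Koszul's formula gives
\[
\nabla_{T_i}T_j=\tfrac12[T_i,T_j],\qquad\ip{\nabla_AT_1,T_2}=-|A|^2,\qquad\ip{\nabla_{Z_\alpha}T_i,Z_\beta}=x_i\delta_{\alpha\beta}+O(\varepsilon).
\]
Since $[T_1,A]=-3x_1A$, we obtain
\[
R(T_1,T_2)T_1=-\nabla_{T_1}A-2\nabla_AT_1=3x_1A-3\nabla_AT_1.
\]
So the horizontal plane has curvature $-3|A|^2$, and the vertical part of $R(T_1,T_2)T_1$ is $O(\varepsilon|A|)$. The same bound holds for the vertical part of $R(T_1,T_2)T_2$. Altogether, with a constant $C$ independent of the point and of $\varepsilon\leq1$,
\[
\mathcal Q(\omega,\omega)\leq-3|A|^2c^2+C\varepsilon|A||c||\omega_1|+C\varepsilon|c||\omega_2|-(1-C\varepsilon)\big(|\omega_1|^2+|\omega_2|^2\big).
\]
Write $\omega_1=T_1\wedge P_1+T_2\wedge P_2$ with $P_1,P_2$ vertical. If $\omega$ is decomposable, then $\omega\wedge\omega=0$ gives $c\,\omega_2=P_1\wedge P_2$, so $|c||\omega_2|\leq|\omega_1|^2/2$. For small $\varepsilon$ we conclude that
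\[
\mathcal Q(\omega,\omega)\leq-2|A|^2c^2-\tfrac12\big(|\omega_1|^2+|\omega_2|^2\big).
\]
Since $A$ has no zeros, every sectional curvature is negative. \qed

\end{document}
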